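\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Transport-entropy inequalities on the line: a direct proof]
{A direct proof of Gozlan's characterization of transport-entropy inequalities on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of Gozlan's criterion for transport-entropy inequalities on $\R$, for arbitrary probability measures and with the two-sided comparison of optimal constants. The cost of the monotone coupling is estimated directly, one unit interval at a time. The one-dimensional Bobkov--Gentil--Ledoux theorem, on which the original proof relies, becomes a corollary.
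\end{abstract}

\maketitle

\section{Introduction}

Since the works of Marton \cite{Ma86} and Talagrand \cite{Ta96}, bounding a transport cost by a relative entropy has been a standard way to prove concentration of measure; see \cite{GL10} for a survey. For convex costs that are quadratic near the origin, the probability measures on $\R$ that admit such a bound were determined by Gozlan \cite{Go12}, who had earlier obtained partial results in \cite{Go07}. This note gives an elementary proof of his theorem.

We first fix the notation. For a function $\alpha:\R^+\to\R^+$ and Borel probability measures $\mu,\nu$ on $\R$, set
$$\mathcal{T}_\alpha(\nu,\mu)=\inf_\pi\iint\alpha(|x-y|)\,\pi(dxdy),\qquad
\H(\nu\mid\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu .$$
Here $\pi$ ranges over the couplings of $\mu$ and $\nu$, and $\H(\nu\mid\mu)=\infty$ unless $\nu\ll\mu$. Given $a>0$, the measure $\mu$ satisfies $\T_\alpha(a)$ if
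$$\mathcal{T}_{\alpha(a\,\cdot\,)}(\nu,\mu)\le \H(\nu\mid\mu)\qquad\text{for every }\nu .$$
It satisfies the Poincar\'e inequality with constant $\lambda>0$ if
\begin{equation}\label{Poincare}
\lambda\Var_\mu(f)\le\int|\nabla f|^2\,d\mu\qquad\text{for every Lipschitz } f,
\end{equation}
where
$$\Var_\mu(f)=\frac12\iint (f(x)-f(y))^2\,\mu(dx)\mu(dy),\qquad
|\nabla f|(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{|y-x|}.$$
Let $\mu_1$ be the two-sided exponential distribution, with density $\rho(x)=e^{-|x|}/2$. Write $F_\mu(x)=\mu(-\infty,x]$ and $F_\mu^{-1}(u)=\inf\{x: F_\mu(x)\ge u\}$, and put
$$T=F_\mu^{-1}\circ F_{\mu_1}:\R\to\R .$$
All we use about $T$ is that it is non-decreasing and pushes $\mu_1$ forward to $\mu$.

\begin{thm}[Gozlan \cite{Go12}]\label{main}
Let $h>0$, and let $\alpha:\R^+\to\R^+$ be convex with $\alpha(t)=t^2$ on $[0,h]$. For any Borel probability measure $\mu$ on $\R$, statements (1) and (2) below are equivalent.
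\begin{enumerate}
\item $\mu$ satisfies $\T_\alpha(a)$ for some $a>0$.
\item $\mu$ satisfies \eqref{Poincare} for some $\lambda>0$ and, for some $d>0$,
\begin{equation}\label{contraction}
|T(x)-T(y)|\le\frac1d\,\alpha^{-1}(h^2+|x-y|),\qquad\forall x,y\in\R .
\end{equation}
\end{enumerate}
Furthermore, the suprema of the admissible values of $a$, $\lambda$ and $d$ obey
$$\kappa_1\min\big(\sqrt{\lambda_{\mathrm{opt}}},d_{\mathrm{opt}}\big)\le a_{\mathrm{opt}}\le\kappa_2\min\big(\sqrt{\lambda_{\mathrm{opt}}},d_{\mathrm{opt}}\big),$$
where $\kappa_1,\kappa_2>0$ depend on $h$ alone.
\end{thm}

The only earlier proof we know is the one in \cite{Go12}. It splits the cost into a quadratic-linear part and a part that vanishes near $0$, and recombines them using the optimality of the monotone coupling. The first part is handled by a theorem of Bobkov, Gentil and Ledoux \cite{BGL01}, extended to singular measures by smoothing. That theorem rests in turn on the modified logarithmic Sobolev inequality of \cite{BL97} and on Hamilton--Jacobi equations. The second part is handled by Maurey's inf-convolution inequality \cite{Ma91} and Bobkov--G\"otze duality \cite{BG99}. The same scheme is followed in \cite{GRSST} for weak transport costs.

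The proof below uses none of these results. Its starting point is the following observation. A measure $\nu\ll\mu$ can be lifted through $T$ to a measure $g\mu_1$ with the same relative entropy. If $S$ is the increasing map from $\mu_1$ to $g\mu_1$, then the pair $(T,T\circ S)$ couples $\mu$ and $\nu$. Define
$$D_s(x)=T(x+s)-T(x-s),\qquad s\ge0,\ x\in\R .$$
Because $T$ is monotone,
\begin{equation}\label{key}
|T(S(x))-T(x)|\le D_s(x)\qquad\text{whenever }|S(x)-x|\le s .
\end{equation}
So on each unit interval we may replace the displacement $|S(x)-x|$ by its maximum. Two separate estimates remain. The entropy must control these maxima, which is a statement about $\mu_1$ only. The hypotheses on $\mu$ must control $D_s$ for a \emph{constant} $s$. For large $s$ this is \eqref{contraction}, and for small $s$ it follows by applying \eqref{Poincare} to one explicit function.

Section 2 contains the two estimates and Section 3 the proof of Theorem \ref{main}. In Section 4, which is not needed for the proof, we give the sources of the ingredients, treat the quadratic-linear cost and comment on the constants.

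\section{Two estimates on unit intervals}

For $k\in\Z$, let $I_k=[k,k+1]$ and $w_k=\max_{I_k}\rho$. The first estimate is a maximal version of Talagrand's inequality for the exponential distribution \cite{Ta96}, and its proof begins with his computation.

\begin{prop}\label{displacement}
Let $g$ be a probability density with respect to $\mu_1$ such that $\log g$ is bounded. Let $S$ be the increasing map pushing $\mu_1$ forward to $g\mu_1$, and let $s_k=\max_{x\in I_k}|S(x)-x|$. Then
$$\sum_{k\in\Z}w_k\min(s_k,s_k^2)\le144\,\H(g\mu_1\mid\mu_1).$$
\end{prop}

\begin{proof}
Write $H=\H(g\mu_1\mid\mu_1)$, $\theta(x)=S(x)-x$, and $\Phi(u)=u-\log(1+u)$ for $u>-1$. From $\Phi'(u)=u/(1+u)$ we see that $\Phi$ is convex, that it increases on $\R^+$, that $\Phi(u)\ge\Phi(|u|)$, and that
\begin{equation}\label{Phi}
\Phi(2u)\le4\Phi(u),\qquad \min(u,u^2)\le4\Phi(u),\qquad\forall u\ge0 .
\end{equation}

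Choose $M$ with $1/M\le g\le M$, and let $G$ be the distribution function of $g\mu_1$. Both $G$ and $F_{\mu_1}$ are locally bi-Lipschitz, so we may differentiate $G\circ S=F_{\mu_1}$ and get $g(S)\rho(S)S'=\rho$ almost everywhere. Moreover $\rho=\min(G,1-G)\circ S\le M\rho(S)$. Hence $0<S'\le M^2$ almost everywhere, and $\theta$ is Lipschitz. In particular, all integrals and sums below converge.

We have $|x+\theta|-|x|\ge\sgn(x)\theta$, and $\int\sgn(x)\theta\,d\mu_1=\int\theta'\,d\mu_1$ by integration by parts. Therefore
\begin{equation}\label{derivative}
\begin{split}
H=\int\log g(S)\,d\mu_1&=\int\big(|x+\theta|-|x|-\log(1+\theta')\big)\,d\mu_1\\
&\ge\int\Phi(\theta')\,d\mu_1\ge\int\Phi(|\theta'|)\,d\mu_1 .
\end{split}
\end{equation}
Next let $t=|\theta(0)|$. The two half-lines with endpoint $S(0)$ each have mass $1/2$ under $g\mu_1$, and they have masses $e^{-t}/2$ and $1-e^{-t}/2$ under $\mu_1$. Jensen's inequality on each of them gives
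\begin{equation}\label{median}
2H\ge t-\log(2-e^{-t})\ge\Phi(t).
\end{equation}

For $k\ge0$ we have $s_k\le|\theta(k)|+\int_{I_k}|\theta'|\,dx$. By convexity, \eqref{Phi} and Jensen's inequality,
$$\Phi(s_k)\le2\Phi(|\theta(k)|)+2\int_{I_k}\Phi(|\theta'|)\,dx .$$
Multiply by $w_k=e^{-k}/2$ and sum. Since $|\theta(k)|\le s_{k-1}$ for $k\ge1$ and $w_k\le e\rho$ on $I_k$, we obtain
$$\sum_{k\ge0}w_k\Phi(s_k)\le\Phi(t)+\frac2e\sum_{k\ge0}w_k\Phi(s_k)+2e\int_0^\infty\Phi(|\theta'|)\,d\mu_1 .$$
Add the mirror inequality for the negative half-line. As $2<e$, the middle term can be absorbed, and \eqref{derivative} and \eqref{median} yield
$$\sum_{k\in\Z}w_k\Phi(s_k)\le\frac{4+2e}{1-2/e}\,H\le36H .$$
The second inequality in \eqref{Phi} finishes the proof.
\end{proof}

The second estimate says that, under the Poincar\'e inequality, $T$ is Lipschitz in quadratic mean on every unit interval. No regularity of $\mu$ is assumed.

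\begin{prop}\label{increments}
If $\mu$ satisfies \eqref{Poincare}, then
$$\int_{I_k}D_s(x)^2\,dx\le\frac{32e^3}{\lambda}\,s^2,\qquad\forall k\in\Z,\quad\forall s\in[0,1].$$
\end{prop}

\begin{proof}
Call the integral $E$; it is finite because $T$ is locally bounded. For $x\in I_k$, consider the tent function
$$\varphi_x(y)=\big[\min\big(y-T(x-s),\,T(x+s)-y\big)\big]_+ ,$$
which has height $D_s(x)/2$ and integral $D_s(x)^2/4$. Define $f$ by
$$f'(y)=\int_{I_k}\varphi_x(y)\,dx,\qquad f(-\infty)=0 .$$
The function $f'$ is continuous, vanishes outside $[T(k-1),T(k+2)]$ and has integral $E/4$. So $f$ is Lipschitz with $|\nabla f|=f'$ everywhere, and $f\circ T$ equals $0$ on $(-\infty,k-1]$ and $E/4$ on $[k+2,\infty)$. If $p$ and $q$ are the $\mu_1$-masses of these two half-lines, then
$$\Var_\mu(f)\ge pq\,E^2/16 .$$
Since $T$ is monotone, $\varphi_x(T(z))=0$ when $|z-x|\ge s$. The Cauchy--Schwarz inequality thus gives
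$$f'(T(z))^2\le\Big(\frac12\int_{I_k}\mathbf 1_{|z-x|<s}\,D_s(x)\,dx\Big)^2\le\frac s2\int_{I_k}\mathbf 1_{|z-x|<s}\,D_s(x)^2\,dx .$$
Integrating against $\mu_1(dz)$, we get
$$\int|\nabla f|^2\,d\mu\le ms^2E,\qquad\text{where } m=\max_{[k-1,k+2]}\rho .$$
Now \eqref{Poincare} implies $E\le16ms^2/(\lambda pq)$, and it remains to see that $m\le2e^3pq$. By symmetry we may take $k\ge0$. If $k=0$, then $m=1/2$ and $pq=e^{-3}/4$. If $k\ge1$, then $m=e^3q$ and $p\ge1/2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The function $\alpha$ is an increasing homeomorphism of $\R^+$, and $\alpha(ct)\le c\,\alpha(t)$ for $c\in[0,1]$. Set
$$\kappa_1=\frac{\min(1,h^2)}{160\,(h^2+2)},\qquad\kappa_2=2+\frac3{h^2}.$$
We show that (2) implies (1) with $a=\kappa_1\min(\sqrt\lambda,d)$, and that (1) implies (2) with $\lambda=a^2$ and $d=a/\kappa_2$. Since $\kappa_2\ge1$, this also gives the comparison of the optimal constants.

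\begin{proof}[Proof of $(2)\Rightarrow(1)$]
Let $a=\kappa_1\min(\sqrt\lambda,d)$. We claim that
\begin{equation}\label{local}
\int_{I_k}\alpha(aD_s(x))\,dx\le\frac{\min(s,s^2)}{144},\qquad\forall k\in\Z,\quad\forall s\ge0 .
\end{equation}
Indeed, \eqref{contraction} gives $\alpha(aD_s)\le\kappa_1\alpha(dD_s)\le\kappa_1(h^2+2s)$. For $s\ge1$ this is at most $s/160$, which proves \eqref{local}. For $s\le1$ it is at most $h^2$, so $aD_s\le h$ and $\alpha(aD_s)=a^2D_s^2$. By Proposition \ref{increments} and $\kappa_1\le1/320$, the integral is then at most $32e^3\kappa_1^2s^2\le s^2/144$.

Let $\nu=\psi\mu$, and suppose first that $\log\psi$ is bounded. Put $g=\psi\circ T$. Then $T$ pushes $g\mu_1$ forward to $\nu$, and $\H(g\mu_1\mid\mu_1)=\H(\nu\mid\mu)$. With $S$ and $s_k$ as in Proposition \ref{displacement}, the law of $(T,T\circ S)$ under $\mu_1$ is a coupling of $\mu$ and $\nu$. By \eqref{key}, \eqref{local} and Proposition \ref{displacement}, its cost is
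\begin{align*}
\int\alpha\big(a|T\circ S-T|\big)\,d\mu_1
&\le\sum_{k\in\Z}w_k\int_{I_k}\alpha(aD_{s_k}(x))\,dx\\
&\le\frac1{144}\sum_{k\in\Z}w_k\min(s_k,s_k^2)\le\H(\nu\mid\mu).
\end{align*}

For a general $\nu=\psi\mu$ of finite entropy, apply this to the probability measure $\nu_n$ proportional to $\psi_n\mu$, where $\psi_n=\max(1/n,\min(\psi,n))$. As $\psi_n$ lies between $1$ and $\psi$, dominated convergence shows that $\nu_n\to\nu$ in total variation and $\H(\nu_n\mid\mu)\to\H(\nu\mid\mu)$. The corresponding couplings form a tight sequence, and any weak limit point couples $\mu$ and $\nu$. Its cost is at most $\H(\nu\mid\mu)$, because $\alpha$ is continuous and non-negative.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
We begin with \eqref{contraction}. Let $0\le x<y$ with $T(x)<T(y)$. Set $p=e^{-x}/2$, $q=e^{-y}/2$ and $B=[T(y),\infty)$. Since $T$ is monotone,
$$q\le\mu(B)\le\mu(T(x),\infty)\le p\le1/2 .$$
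Consider $\nu=2p\,\mu(\,\cdot\mid B)+(1-2p)\,\mu(\,\cdot\mid B^c)$. Its density is at most $2p/q$ on $B$ and at most $1$ elsewhere, so $\H(\nu\mid\mu)\le2p\log(2p/q)$. On the other hand, every coupling of $\mu$ and $\nu$ gives mass at least $2p-p=p$ to $(-\infty,T(x)]\times B$. Thus $\T_\alpha(a)$ implies
$$\alpha\big(a(T(y)-T(x))\big)\le2\log(2p/q)=\log4+2(y-x).$$
The resulting bound is trivial when $T(x)=T(y)$, and the mirror argument proves it for $x<y\le0$. Splitting $[x,y]$ at $0$ if necessary and using convexity, we get
$$\alpha\big(\tfrac a2|T(y)-T(x)|\big)\le\log4+|y-x|,\qquad\forall x,y\in\R .$$
The number $c=2/\kappa_2$ satisfies $c\le1$ and $c\log4\le h^2$. Hence \eqref{contraction} holds with $d=ca/2=a/\kappa_2$.

The Poincar\'e inequality comes from the usual linearization. Let $f$ be bounded and Lipschitz with $\int f\,d\mu=0$. For $0<r\le h/a$, put
$$L_r(x)=\sup_{0<|u|\le r}\frac{|f(x+u)-f(x)|}{|u|}.$$
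Choose $\varepsilon>0$ with $4\varepsilon\|f\|_\infty\le\min(1,a^2r^2)$. Then
$$2\varepsilon\big(f(y)-f(x)\big)\le\alpha(a|x-y|)+\frac{\varepsilon^2}{a^2}L_r(x)^2,\qquad\forall x,y\in\R .$$
For $|x-y|\le r$ this follows from $2uv\le u^2+v^2$, and for $|x-y|>r$ from the choice of $\varepsilon$. Integrate against couplings of $\mu$ and $\nu=(1+\varepsilon f)\mu$. Since $\log(1+u)\le u$, we have $\H(\nu\mid\mu)\le\varepsilon^2\Var_\mu(f)$, and so $\T_\alpha(a)$ gives
$$2\varepsilon^2\Var_\mu(f)\le\varepsilon^2\Var_\mu(f)+\frac{\varepsilon^2}{a^2}\int L_r^2\,d\mu .$$
That is, $a^2\Var_\mu(f)\le\int L_r^2\,d\mu$. As $r\downarrow0$, the bounded functions $L_r$ decrease to $|\nabla f|$. This proves \eqref{Poincare} with $\lambda=a^2$ for bounded Lipschitz functions. For a general Lipschitz $f$, apply it to $f_n=\max(-n,\min(f,n))$, note that $|\nabla f_n|\le|\nabla f|$, and use Fatou's lemma.
\end{proof}

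\section{Comments and an example}

\subsection{Connection with earlier work}
The idea of studying $\mu$ through the map $T$ is central to \cite{Go07,Go12}. The lifting $\psi\mapsto\psi\circ T$ is standard; Gozlan, Malamut and Waldspurger \cite[Section 3]{GMW26} use it, with the same coupling, in quantile coordinates. The computation \eqref{derivative} goes back to Talagrand \cite{Ta96}; see also Barthe and Kolesnikov \cite[Section 6]{BK08} and Cordero-Erausquin \cite[Section 2]{CE17}. In those papers a Cheeger-type inequality then bounds the displacement on average. We use a discrete Hardy inequality instead, which retains the local maxima.

Proposition \ref{increments} is a finite-difference form of the easy half of Muckenhoupt's criterion \cite{Muc72}. Indeed, when $\mu$ has a smooth positive density, that criterion amounts to $\sup_k\int_{I_k}(T')^2\,dx<\infty$. Jourdain \cite{Jo12} used Muckenhoupt's criterion to pass directly, on the line, from the Poincar\'e inequality to a transport inequality with the $\chi^2$ divergence in place of the entropy. The proof of $(1)\Rightarrow(2)$ consists of a variant of Marton's argument \cite{Ma86} and of the linearization of Otto and Villani \cite{OV00}.

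What appears to be new is the reduction \eqref{key} to constant displacements, together with the form of the two estimates that it joins.

\subsection{The quadratic-linear cost}
Suppose only that $\mu$ satisfies \eqref{Poincare}. On $I_k$ we have $D_1\ge T(k+1)-T(k)$, so Proposition \ref{increments} gives $T(k+1)-T(k)\le26/\sqrt\lambda$. Consequently
\begin{equation}\label{linear}
|T(x)-T(y)|\le\frac{26}{\sqrt\lambda}\,(2+|x-y|),\qquad\forall x,y\in\R .
\end{equation}
Take $\alpha(t)=t^2$ for $t\le h$ and $\alpha(t)=2ht-h^2$ for $t\ge h$. Then $\alpha^{-1}(h^2+u)=h+u/(2h)$, and \eqref{linear} implies \eqref{contraction} with $d=\sqrt\lambda\min(h,1/h)/52$. For this cost, $\T_\alpha$ is therefore equivalent to the Poincar\'e inequality. Up to the values of the constants, this is the theorem of Bobkov, Gentil and Ledoux \cite{BGL01} in dimension one.

\subsection{The constants}
Our $\kappa_2$ is smaller than the value $8+4\log(3)/h^2$ produced by the original proof. Our $\kappa_1$ was chosen for brevity and is less good than the original one, which has order $\min(h^2,1/h)$. However, the same argument allows
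$$\kappa_1=\min(h,1/h)/320 .$$
Only \eqref{local} has to be checked again. If $s\le1$, then \eqref{linear} gives $aD_s\le104\kappa_1\le h$, and we conclude as before. If $s\ge1$, then \eqref{contraction} and the subadditivity of $\alpha^{-1}$ give $dD_s\le h+\alpha^{-1}(2s)$. By convexity,
$$\alpha(aD_s)\le\tfrac12\alpha(2\kappa_1h)+\tfrac12\alpha\big(2\kappa_1\alpha^{-1}(2s)\big)\le2\kappa_1^2h^2+2\kappa_1s\le\frac s{144}.$$

\end{document}
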